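\documentclass[onecolumn]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Rigidity of the remnant symmetries in 2D theories of gravity based on absolute parallelism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2D $f(\TT)$ gravity, diads related by a local Lorentz boost can solve the motion equations with the same metric and the same source. We classify locally all the continuous families of such remnant symmetries, for every nondegenerate analytic $f$ and for arbitrary smooth metric and source. If $f$ is linear, every solution belongs locally to a two-parameter family. If it is not, a continuous family forces the curvature to be constant, and it is of one of five explicit types. Only the square-root Born-Infeld Lagrangian admits such a family in the presence of a fluid with $\rho+p\neq0$. We also obtain all the boostons of Milne space in the linear theory, find which of the vacuum ones survive nonlinear corrections, and show that the regular Born-Infeld cosmologies with Milne asymptotics admit only constant boosts.
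\end{abstract}
\maketitle

\section{Introduction}

The motion equations of $f(T)$ gravity \cite{FF07} are not invariant under local Lorentz transformations \cite{LSB}, so they select some of the tetrads associated with a given metric. How many they select is a basic question, closely tied to the counting of the degrees of freedom. Part of the local symmetry is known to survive on particular solutions \cite{FF15,CINO}, and even Minkowski space carries many inequivalent tetrads \cite{GG}.

Fiorini and Paliathanasis \cite{FP} brought this question to two dimensions, where a local Lorentz transformation is given by a single function, the \emph{booston}. They considered $f(\TT)$ and determinantal Born-Infeld (BI) models. In the common low energy limit $f=\TT$ they found three kinds of boostons on Milne space, the geometry met by a radial observer just inside a Schwarzschild horizon. Fiorini \cite{F23} then posed the general problem of finding the set $\mathcal{E}$ of all the frames which solve the equations for a given metric. For $f=\TT$ he gave this set for Minkowski space, and identified that of Milne space with the same three kinds. B\"ohmer, Ferraro and Fiorini \cite{BFF} studied the vacuum boostons of the action quadratic in the torsion, and its link with Jackiw-Teitelboim gravity. We are not aware of any classification for nonlinear $f$, or for a general metric and source.

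This article provides one. Its main result, in Section \ref{nonlin}, is the list of all the continuous families of remnant symmetries of the nonlinear theories. No isometry, equation of state or ansatz for the booston is assumed. The list shows that the symmetries of the low energy theory are exceptional: if $f$ is nonlinear and the curvature is not constant, the diad cannot be deformed at all, except by a constant boost. On the way we solve the low energy theory on an arbitrary background. The known Milne boostons turn out to be special points of two-parameter families.

As in \cite{FP}, we call remnant symmetry a local boost which takes a solution into another one with the same source. We do not require it to preserve $\TT$, as is done in \cite{FF15,F23}; that case is included. We also mention that two of our tools are borrowed from the older literature on 2D gravity. The passage to first order variables is the one which relates models with torsion to dilaton gravity \cite{KKL,GKV}, and the linearization used in Section \ref{low} is familiar from Liouville theory \cite{GN}.

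\section{2D gravity in terms of the torsion vector}

\subsection{Diads and boostons}

Spacetime is connected and simply connected, and all the fields are smooth. We write $\mathbf{g}=e^0e^0-e^1e^1=2e^+e^-$, with $e^\pm=(e^0\pm e^1)/\sqrt2$. In 2D the torsion is equivalent to its vector part \cite{BFF}, so there is a unique 1-form $v$ such that
\begin{equation}\label{tors}
T^a=de^a=v\wedge e^a,\qquad \TT=T^a_{\ \mu\nu}T_a^{\ \mu\nu}=2v^2 .
\end{equation}
The Levi-Civita derivative of the diad is then $\nabla_\mu e^a_\nu=v^ag_{\mu\nu}-e^a_\mu v_\nu$. Differentiating once more we find, for any 1-form $q$,
\begin{equation}\label{ricci}
\nabla^\mu\nabla_\nu q_\mu-\nabla_\nu\nabla^\mu q_\mu=-Kq_\nu,\qquad K=\nabla\cdot v .
\end{equation}
Hence $K$ depends on the metric alone. It is half the Ricci scalar, and equals $\ddot a/a$ for $ds^2=dt^2-a^2dx^2$.

A booston acts by $e^\pm\to \exp(\pm\phi)\,e^\pm$. If a reference diad has torsion vector $\bar v$, the boosted one has
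\begin{equation}\label{boost}
v_\pm=\bar v_\pm\mp\partial_\pm\phi ,
\end{equation}
where the components and the derivatives $\partial_a$ refer to the reference diad. By the Poincar\'e lemma, every $v$ with $\nabla\cdot v=K$ arises in this way, and it determines $\phi$ up to a constant. In the reference diad we also have
\begin{equation}\label{cov}
\nabla_aq_b=\partial_aq_b+(q\cdot\bar v)\,\eta_{ab}-q_a\bar v_b .
\end{equation}

\subsection{The models}

We consider the action $(2\kappa)^{-1}\int e f(\TT)\,d^2x$. The function $f$ is real analytic on an open interval $J$ which contains the values of $\TT$, and it is \emph{nondegenerate} there:
\begin{equation}\label{nondeg}
f_\TT\neq0,\qquad f_\TT+2\TT f_{\TT\TT}\neq0 .
\end{equation}
We call $f$ linear if $f_{\TT\TT}\equiv0$, and nonlinear otherwise.

The determinantal theory of \cite{FP} is also of the $f(\TT)$ form, although it was regarded as a different one in \cite{F23}. It is built from $\det(g_{\mu\nu}+2F_{\mu\nu}/\lambda)$, where, by (\ref{tors}),
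\begin{equation}
F_{\mu\nu}=\alpha T_{\mu\sigma\rho}T_\nu^{\ \sigma\rho}+\beta T_{\sigma\mu\rho}T^{\sigma\ \rho}_{\ \nu}+\gamma\TT g_{\mu\nu}
=2\alpha(v^2g_{\mu\nu}-v_\mu v_\nu)+(\beta+2\gamma)v^2g_{\mu\nu}.
\end{equation}
The eigenvalues of $F$ are $-Av^2/2$ and $-Bv^2/2$, with $A=-2(\beta+2\gamma)$ and $B=A-4\alpha$. Up to its overall sign, the Lagrangian is therefore
\begin{equation}\label{fBI}
f=\lambda\Big[1-\sqrt{(1-A\TT/2\lambda)(1-B\TT/2\lambda)}\Big].
\end{equation}

\subsection{Motion equations and their constraint}

Let us define
\begin{equation}\label{leg}
q=2f_\TT\,v,\qquad Y=\tfrac12q^2=q_+q_-=\TT f_\TT^2,\qquad P=\TT f_\TT-\tfrac12f .
\end{equation}
By (\ref{nondeg}), both $Y$ and $P$ are strictly monotonic in $\TT$. We regard $P$ as an analytic function of $Y$, and from now on \emph{primes denote derivatives with respect to} $Y$. Then $P'=1/(2f_\TT)$ and $v=P'q$, and $f$ is linear exactly when $P''\equiv0$.

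Put $\Omega=e^0\wedge e^1$, so that $v_0\Omega=de^1$ and $v_1\Omega=-de^0$. Up to an exact form,
\begin{equation}
\delta(\tfrac12f\,\Omega)=q^a\delta(v_a\Omega)-P\,\delta\Omega=(dq^1+Pe^1)\wedge\delta e^0-(dq^0+Pe^0)\wedge\delta e^1 .
\end{equation}
Let $N_{\mu\nu}$ be $\kappa$ times the energy-momentum tensor, which is symmetric and conserved. The motion equations are
\begin{equation}\label{form}
dq^a+Pe^a=S^a_{\ b}\,e^b,\qquad S=(\tr N)\,\mathbf{g}-N .
\end{equation}
The sign of the matter coupling is chosen so that the diad $\mathrm{diag}(1,a(t))$ obeys $P=\kappa\rho$. This reproduces the Friedmann equations of \cite{FP}, both for $f=\TT$ and for (\ref{fBI}). Using (\ref{cov}), we can write (\ref{form}) without reference to the diad:
\begin{equation}\label{eom}
\nabla_\mu q_\nu=S_{\mu\nu}+(2YP'-P)\,g_{\mu\nu}-P'q_\mu q_\nu .
\end{equation}

We call the pair $(\mathbf{g},N)$ the \emph{background}. Modulo constant Lorentz transformations, its set $\mathcal{E}$ of admissible diads is the set of solutions of (\ref{eom}) with $\nabla\cdot(P'q)=K$. Equation (\ref{eom}) gives all the derivatives of $q$, so a solution is fixed by its value at one point. In this way $\mathcal{E}$ is a subset of a plane.

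Put
\begin{equation}
s=S_{+-}=\tfrac12\tr N,\qquad \ell=s-P .
\end{equation}
Contracting (\ref{eom}) with $q^\nu$ we get
\begin{equation}\label{dY}
dY=(S-P)\,q,\qquad\text{that is,}\qquad \nabla_\pm Y=S_{\pm\pm}q_\mp+\ell q_\pm .
\end{equation}
With this and the trace of (\ref{eom}), the condition $\nabla\cdot(P'q)=K$ becomes an algebraic constraint,
\begin{equation}\label{con}
P''\,(S_{++}q_-^2+S_{--}q_+^2)+2(YP')'\,\ell+2YP'^2=K .
\end{equation}
On the other hand, inserting (\ref{eom}) in the commutator (\ref{ricci}) gives its integrability condition,
\begin{equation}\label{noe}
\nabla^\mu N_{\mu\nu}=\big[K-\nabla\cdot(P'q)\big]\,q_\nu .
\end{equation}
Since the source is conserved, (\ref{con}) follows from (\ref{eom}) wherever $q\neq0$. For later use, the conservation law in a null reference diad reads
\begin{equation}\label{cons}
(\partial_\mp+2\bar v_\mp)\,S_{\pm\pm}=\partial_\pm s .
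\end{equation}

\section{The low energy theory and its observers}\label{low}

\subsection{Arbitrary backgrounds}

Any linear $f$ is reduced to $f=\TT$ by rescaling the source and adding a cosmological term to it. Then (\ref{eom}) reads
\begin{equation}\label{lin}
2\nabla_\mu v_\nu+2v_\mu v_\nu-v^2g_{\mu\nu}=S_{\mu\nu}.
\end{equation}
Its trace is the Jackiw-Teitelboim equation $2K=\tr N$, already noticed in \cite{F23}. Let us assume it, and work on a coordinate rectangle where $ds^2=e^{2\sigma}dUdV$. The reference diad $e^0+e^1=e^\sigma dV$, $e^0-e^1=e^\sigma dU$ has $\bar v=d\sigma$, so $v_U=\sigma_U+\phi_U$ and $v_V=\sigma_V-\phi_V$. The antisymmetric part of (\ref{lin}) is $\phi_{UV}=0$, and the two remaining components are
\begin{equation}\label{ric}
\phi_{UU}+\phi_U^2=Q,\qquad -\phi_{VV}+\phi_V^2=\tilde Q,
\end{equation}
where $Q=\sigma_U^2-\sigma_{UU}-N_{UU}/2$, and $\tilde Q$ is the same expression with $V$ in place of $U$. Because $s=K=4e^{-2\sigma}\sigma_{UV}$, the conservation law $\partial_VN_{UU}=-\frac12e^{2\sigma}\partial_Us$ says that $\partial_VQ=0$. Likewise $\partial_U\tilde Q=0$. The general booston is thus
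\begin{equation}\label{hill}
\phi=\ln\left|\frac{\chi(U)}{\tilde\chi(V)}\right|,\qquad \chi_{UU}=Q\chi,\qquad\tilde\chi_{VV}=\tilde Q\tilde\chi ,
\end{equation}
and it is regular exactly where $\chi\tilde\chi\neq0$. Rescaling $\chi$ or $\tilde\chi$ adds a constant to $\phi$. Hence \emph{every background with $2K=\tr N$ carries, locally, a two-parameter family of diads}, labeled by $\mathbb{RP}^1\times\mathbb{RP}^1$.

\subsection{Milne space}

Take $a=a_1t$, $t>0$, and radiation with $\kappa\rho=b/t^2$; the vacuum is $b=0$. In the coordinates $U=\ln t-a_1x$, $V=\ln t+a_1x$, which range over the whole plane, we have $\sigma=(U+V)/2$ and $N_{UU}=N_{VV}=b/2$. Then $Q=\tilde Q=(1-b)/4$, and there are three cases.

\medskip
1) Case $b<1$: With $\nu=\sqrt{1-b}$, the solutions without zeros are, up to scale,
\begin{equation}\label{square}
\chi=\xi e^{\nu U/2}+(1-\xi)e^{-\nu U/2},\qquad
\tilde\chi=\zeta e^{\nu V/2}+(1-\zeta)e^{-\nu V/2},\qquad 0\le\xi,\zeta\le1 .
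\end{equation}
So $\mathcal{E}$ is a closed square. The boostons $\pm\nu a_1x$ and $\pm\nu\ln t$ of \cite{FP,F23} are its four corners.

\medskip
2) Case $b=1$: Here $\chi$ and $\tilde\chi$ are affine functions, and only the constant booston is regular everywhere. The third booston of \cite{FP,F23} is $\chi=U$, $\tilde\chi=V$. It was thought to be disconnected from the constant one, but the path $\chi=1-\tau+\tau U$, $\tilde\chi=1-\tau+\tau V$, $0\le\tau\le1$, joins the two through solutions which are regular for $U,V>0$.

\medskip
3) Case $b>1$: The functions $\chi$ and $\tilde\chi$ are trigonometric. There is a two-parameter family of local boostons, but no diad covers the whole space.

\medskip
The formula for $\nabla_\mu e^a_\nu$ shows that the observer moving along $e_0$ has acceleration $v_1e_1$, with $v_1$ measured in its own diad. One component of (\ref{form}) is $e_0(2f_\TT v_1)=-N_{01}$. Thus, for linear $f$, all the privileged observers in vacuum have constant acceleration. For $b=0$, where (\ref{square}) is a restriction of the Minkowski solution of \cite{F23}, we have $v_U=\xi e^{U/2}/\chi$ and $v_V=\zeta e^{V/2}/\tilde\chi$, whence
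\begin{equation}\label{acc}
\TT=\frac{8\,\xi\zeta}{t\,\chi\tilde\chi},\qquad
v_1=\frac{\zeta}{\xi e^U+1-\xi}-\frac{\xi}{\zeta e^V+1-\zeta}.
\end{equation}
The corner $\xi=\zeta=0$, which is $\phi=a_1x$, has no torsion and is the inertial diad. The accelerations are set by the integration constants, and they do not involve $a_1$.

\section{Remnant symmetries of the nonlinear theories}\label{nonlin}

\subsection{The five families}

By a \emph{continuous family} we mean a smooth curve $q(\xx;\tau)$ of solutions on a fixed background, with $\partial_\tau q\neq0$. Here $\xx$ is the spacetime point. Constant boosts do not change $q$, so they do not count.

\medskip
\noindent\textbf{Theorem.} \emph{Let $f$ be analytic, nondegenerate and nonlinear, and consider a continuous family on a smooth background. Then every nonempty open set contains a smaller one where, for $\tau$ in a subinterval, the background and the family are of one of the following types. Conversely, each type provides a continuous family.}

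\medskip
1) \emph{Chiral boostons}, for any $f$ with $0\in J$. Here $\TT=0$ and
\begin{equation}
ds^2=2dUdV,\qquad S=P(0)\,\mathbf{g}+S_{VV}(V)\,dV^2,\qquad q=q_V(V)\,dV,\qquad \frac{dq_V}{dV}+P'(0)\,q_V^2=S_{VV}.
\end{equation}

2) \emph{(Anti-)de Sitter space with constant $\TT$}, for any $f$. The curvature $K\neq0$ is constant, $\TT=2K$, $N=P\,\mathbf{g}$, and
\begin{equation}\label{horo}
v=d\ln\psi,\qquad\nabla_\mu\nabla_\nu\psi=K\psi\,g_{\mu\nu},\qquad(\nabla\psi)^2=K\psi^2 .
\end{equation}

3) \emph{Exceptional vacua.} Here $N=s\,\mathbf{g}$, both $s$ and $K$ are constant, and the Lagrangian satisfies identically
\begin{equation}\label{euler}
E(Y)\equiv2(YP')'\,\ell+2YP'^2=K .
\end{equation}
Every value of $q$ at a point extends to a local solution.

\medskip
4) \emph{Null dust with an inverse square profile.} For some constants $s$, $\epsilon\neq0$ and $k\neq0,1$, the Lagrangian satisfies identically
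\begin{equation}\label{tri}
(1-k)\,\ell\,\frac{dY}{d\ell}=2Y+\epsilon\ell ,
\end{equation}
and, with $U_0$ labeling the family,
\begin{equation}\label{fam4}
ds^2=2dUdV,\qquad S=s\,\mathbf{g}+\frac{\epsilon\,dV^2}{k^2V^2},\qquad
q=\frac{Y}{kV\ell}\,dV+kV\ell\,dU,\qquad\frac{Y+\epsilon\ell}{\ell^2}=k^2V(U-U_0).
\end{equation}

5) \emph{Born-Infeld plane configurations.} Spacetime is flat, and there are constant 1-forms $m$ and $c=dz$, with $c^2\neq0$, such that the Lagrangian satisfies identically $2Y=(m-Pc)^2$. The source depends on $z$ alone, and
\begin{equation}\label{fam5}
Nc=m,\qquad q=m-Pc,\qquad\frac{dY}{dz}=\det(N-P).
\end{equation}

\medskip
In the last type $Y$ is quadratic in $P$. Since $dY/dP=2f_\TT$, this means that $Y=\TT_0f_\TT^2+C$ for some constants $\TT_0\neq0$ and $C$. By (\ref{leg}), $(\TT-\TT_0)f_\TT^2=C$, that is,
\begin{equation}\label{root}
f=f_0+f_1\sqrt{|1-\TT/\TT_0|}\,.
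\end{equation}
This is the form taken by (\ref{fBI}) when one of the constants $A$, $B$ vanishes.

The idea of the proof is to use $Y$ as the parameter of the family. The constraint (\ref{con}) then expresses quadratic combinations of $q$ as finite sums of products of a function of $\xx$ and a function of $Y$. We shall see that such sums are rarely compatible with (\ref{eom}).

\subsection{Three auxiliary facts}

A \emph{box} is a product $O\times I$ of a coordinate ball, of any dimension, and an interval of values of $Y$. A function on a box has \emph{finite rank} if it is a finite sum $\sum_iu_i(\xx)w_i(Y)$ with smooth complex $u_i$ and $w_i$. It is \emph{separated} if one term suffices. It is \emph{rational} if it is a quotient of two functions of finite rank, the denominator having no zeros. The functions of finite rank and the rational ones form two algebras closed under differentiation.

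\medskip
\noindent\textbf{Lemma 1.} \emph{After passing to a smaller box: (i) a rational function $y$ such that $y^2$ has finite rank has finite rank itself; (ii) if $y$ and $1/y$ have finite rank, $y$ is separated; (iii) if $y$ has no zeros, and $y$ and $y'/y$ have finite rank, $y$ is separated.}

\medskip
\noindent\emph{Proof.} The finitely many $u_i$ which occur in the hypotheses define a map $O\to\mathbb{C}^n$. Descending chains of algebraic sets terminate, so we may shrink $O$ until the Zariski closure $X$ of its image is minimal. Every nonempty open subset of $O$ then has dense image in $X$. The set $X$ is irreducible: if $X=X_1\cup X_2$, the open set of points mapped outside $X_1$ is either empty or mapped into $X_2$. Replace $X$ by a smooth affine open subset, and shrink $O$ accordingly. In the same way the $w_i$ give a smooth irreducible affine variety $Z$.

The image of the box is Zariski dense in $X\times Z$. Hence the polynomial identities in the hypotheses hold in the ring $\mathbb{C}[X\times Z]=\mathbb{C}[X]\otimes\mathbb{C}[Z]$, whose elements pull back to functions of finite rank. This ring is integrally closed, because $X\times Z$ is smooth and irreducible, and (i) follows. Statement (ii) follows from Rosenlicht's theorem \cite{Ros,KKV}: an invertible regular function on a product of two irreducible complex varieties is a product of invertible regular functions on the factors.

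For (iii), choose a smaller box on which the number $r$ of terms in $y=\sum u_iw_i$ is minimal. The $w_i$ are then independent on every subinterval, so after shrinking neither their Wronskian nor $u_1$ vanishes. By induction, all the functions $y^{(j)}/y=\sum_i(u_i/y)\,w_i^{(j)}$ have finite rank. Solving these equations for $j=0,\dots,r-1$, we see that $u_1/y$ has finite rank, and (ii) applies. $\square$

\medskip
\noindent\textbf{Lemma 2.} \emph{Let $y$ have finite rank and satisfy $(n-P)y'+P'y=h$, where $n$ and $h$ depend on $\xx$ only. If $h$, $n-P$ and $P''$ have no zeros, then $n$ is constant.}

\medskip
\noindent\emph{Proof.} Differentiation gives $y/(n-P)=-y''/P''$, which has finite rank. So does its derivative $h/(n-P)^2$. But the functions $(n-P)^{-2}$ of $Y$ are linearly independent for distinct values of $n$. Thus the continuous function $n$ takes finitely many values. $\square$

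\medskip
\noindent\textbf{Lemma 3.} \emph{Let $f$ be nonlinear, and suppose that, for some complex numbers $k_i$,}
\begin{equation}\label{ode}
(k_1P+k_2)\frac{dY}{dP}=2Y+k_3P+k_4 .
\end{equation}
\emph{If $Y(P)$ is a quadratic polynomial, then $k_1=1$. Otherwise $k_1\neq1$, and the function $Y(P)$ determines all the $k_i$.}

\medskip
\noindent\emph{Proof.} Two differentiations give $(k_1P+k_2)Y_{PPP}=2(1-k_1)Y_{PP}$, with $Y_{PP}\not\equiv0$. So $k_1=1$ if and only if $Y_{PPP}\equiv0$. In the other case the ratio $Y_{PP}/Y_{PPP}$ determines $k_1$ and $k_2$, and then (\ref{ode}) determines $k_3$ and $k_4$. $\square$

\subsection{Proof of the theorem}

We proceed in six steps, and shrink the domain whenever it is convenient. In particular, any given function may be assumed to vanish either identically or nowhere.

\medskip
a) \emph{Families which preserve $\TT$.} Suppose that $\partial_\tau Y\equiv0$. If $Y\neq0$, at each point $q$ sweeps an arc of the hyperbola $q_+q_-=Y$, while $(S-P)q$ stays fixed by (\ref{dY}). The arc is not contained in a line, so $S=P\,\mathbf{g}$ and $dY=0$. Then (\ref{eom}) becomes $\nabla_\mu v_\nu=v^2g_{\mu\nu}-v_\mu v_\nu$, whose trace is $K=v^2$. This is (\ref{horo}), and we have type 2. Conversely, on a space of constant curvature $K$ the linear equation in (\ref{horo}) has three independent solutions. On them $(\nabla\psi)^2-K\psi^2$ is constant and defines an indefinite quadratic form, whose null rays give the family.

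If $Y\equiv0$, we may assume after a reflection that $q_-=0$. The null directions are parallel, so $\nabla_\pm q_-=0$. Equation (\ref{eom}) gives $S_{--}=0$, $s=P(0)$ and $\nabla_-q_+=0$. Hence $K=0$, and what remains of (\ref{eom}) is the Riccati equation of type 1. Its integration constant labels the family.

\medskip
b) \emph{The family parametrized by $Y$.} From now on $\partial_\tau Y\neq0$, and we regard $q$ as a function of $(\xx,Y)$ on a box where $Y$, $P''$ and $\det(N-P)$ have no zeros. We use a reference diad independent of $Y$, and $\partial_a$ is taken at fixed $Y$. The derivative along a solution is then $\partial_a+(\nabla_aY)\partial_Y$. By (\ref{cov}) and (\ref{dY}), the two mixed components of (\ref{eom}) are
\begin{equation}\label{mixed}
\partial_\pm q_\mp+\bar v_\pm q_\mp+(S_{\pm\pm}q_\mp+\ell q_\pm)\,q_\mp'=\ell+YP'.
\end{equation}
Using $q_+q_-'+q_-q_+'=1$ and dividing by $q_\mp$, they become
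\begin{equation}\label{master}
\bar v_\pm+\partial_\pm\ln|q_\mp|=(\LL q)_\pm,\qquad \LL q\equiv(N-P)\,q'+P'q ,
\end{equation}
where $(\LL q)_\pm=\ell q'_\pm+P'q_\pm-S_{\pm\pm}q'_\mp$. Conversely, (\ref{dY}) and (\ref{master}) imply all four components of (\ref{eom}), because $\nabla_\pm Y=q_\mp\nabla_\pm q_\pm+q_\pm\nabla_\pm q_\mp$.

If $S_{++}=S_{--}=0$, then $s$ is constant by (\ref{cons}), and (\ref{con}) is the identity (\ref{euler}), which also makes $K$ constant. This is type 3. The condition (\ref{noe}) then holds for all $q$, so the converse follows from the Frobenius theorem. From now on at least one of $S_{\pm\pm}$ is nonzero.

\medskip
c) \emph{If $\LL q=0$, the family is of type 5.} Since $\LL q=(N-P)^2[(N-P)^{-1}q]'$, we have $q=(N-P)c$ with $c=c(\xx)$. Equation (\ref{master}) says that $\nabla_\pm q_\mp=0$ at fixed $Y$. As $q_+q_-=Y$, the 1-form $q(\cdot,Y)$ is parallel for each $Y$. Thus spacetime is flat, and both $c$ and $m=Nc$ are constant. We have $2Y=(m-Pc)^2$, and $c^2\neq0$ because $P''\neq0$.

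The only component of $N$ not fixed by $Nc=m$ is the one purely orthogonal to $c=dz$, and conservation says exactly that it depends on $z$ alone. Finally $S-P$ is the adjugate of the $2\times2$ matrix $N-P$, so (\ref{dY}) reads $dY=\det(N-P)\,dz$. This proves (\ref{fam5}). The converse follows from b) and (\ref{noe}), and the integration constant of this last equation labels the family.

\medskip
d) \emph{If $q_-$ is separated and $S_{++}\neq0$, then $(\LL q)_-=0$; the same holds with the signs exchanged.} Since $q_+q_-=Y$, we can boost the reference diad so that both components of $q$ depend on $Y$ only. Equation (\ref{master}) and its derivative are then
\begin{equation}\label{sep}
\bar v=\LL q,\qquad (N-P)\,q''+P''q=0 .
\end{equation}
So $q''\neq0$, and the components of $Nq''$ do not depend on $\xx$. If the vectors $q''(Y)$ span the plane, all the components of $N$ are constant. Then (\ref{cons}) gives $\bar v_-S_{++}=0$, which is the claim.

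Otherwise $q''=\varrho(Y)P''j$, where $j$ and $Nj$ have constant components. By (\ref{sep}), $q=\varrho\,(Pj-Nj)$. Differentiating this twice we obtain
\begin{equation}
\varrho''\,(Pj-Nj)+2\varrho'P'j=0 .
\end{equation}
If $j$ and $Nj$ are independent, $\varrho$ is constant, and then $\LL q=0$. If $Nj=nj$, with $n$ constant, both $q$ and $\bar v=\LL q$ are parallel to $j$, which is not null because $Y\neq0$. Conservation and (\ref{cov}) give
\begin{equation}
0=\nabla\cdot[(N-n)j]=(N-n)^{ab}\nabla_aj_b=(j\cdot\bar v)\,\tr(N-n).
\end{equation}
Having a non-null eigenvector, $N$ is diagonalizable. It is not a multiple of the identity, so $\tr(N-n)\neq0$. Hence $\LL q=\bar v=0$.

\medskip
e) \emph{The case $S_{++}S_{--}\neq0$.} We show that $\LL q=0$ on some box, so that c) applies. By d), this is true if a null component of $q$ is separated.

Now $N$ has distinct eigenvalues $n_1$ and $n_2$, which may be complex. We take as reference a complex diad of eigenvectors, labeled 1 and 2 and normalized so that the metric is $\delta_{ij}$. Equation (\ref{cov}) remains valid in it, and $S=\mathrm{diag}(n_2,n_1)$. The combinations $q_1\pm iq_2$ are the null components of $q$, up to factors which depend only on $\xx$. The off-diagonal components of (\ref{eom}) are
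\begin{equation}\label{eig}
\partial_1q_2=q_1(\bar v_2-L_2),\qquad\partial_2q_1=q_2(\bar v_1-L_1),\qquad L_i\equiv(\LL q)_i=(n_i-P)q_i'+P'q_i ,
\end{equation}
and one component of the conservation law is
\begin{equation}\label{cons2}
\partial_2n_2=(n_1-n_2)\,\bar v_2 .
\end{equation}
If $q_1$ or $q_2$ vanishes identically, the null components are separated. So we assume that $q_1q_2\neq0$. By (\ref{con}), $S(q,q)=n_2q_1^2+n_1q_2^2$ has finite rank, and so does $q_1^2+q_2^2=2Y$. Hence $q_1^2$ and $q_2^2$ have finite rank, and the quotients $\partial_jq_i/q_i$ and $L_i/q_i$ are rational.

Suppose that $\LL q\neq0$, say $L_2\neq0$, and write the first equation in (\ref{eig}) as
\begin{equation}
\frac{\partial_1q_2}{q_2}=q_1\Big(\frac{\bar v_2}{q_2}-\frac{L_2}{q_2}\Big).
\end{equation}
If $\bar v_2=0$, it shows that $q_1$ is rational. If $\bar v_2\neq0$, its square shows that $q_2$ is rational. Thus one of the two components is rational. This is all that we keep from the assumption $L_2\neq0$, and we relabel so that the rational component is $q_2$. It has finite rank by Lemma 1(i). If $q_1$ is rational on some box, it has finite rank too. Then $q_1\pm iq_2$ have finite rank and product $2Y$, so they are separated by Lemma 1(ii), and we are done.

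It remains to consider that $q_1$ is rational on no box. The first equation in (\ref{eig}) then forces $L_2=\bar v_2$. The second one expresses $\bar v_1q_2$ as $q_1$ times a rational function, so it forces $\bar v_1=0$. If $\bar v_2\neq0$, Lemma 2 makes $n_2$ constant, which contradicts (\ref{cons2}). Therefore
\begin{equation}
\bar v=0,\qquad L_2=0,\qquad\partial_2n_2=0,\qquad q_2=h(\xx)\,(n_2-P),\quad h\neq0 .
\end{equation}
Multiplying the second equation in (\ref{eig}) by $q_1$ and using $q_1^2=2Y-q_2^2$, we find $\partial_2q_2=(n_1-P)(1-q_2q_2')+P'(2Y-q_2^2)$, or
\begin{equation}
\big[(n_2-P)\,\partial_2h-(n_1-P)\big]\frac{dY}{dP}=2Y+h^2(n_1-n_2)(n_2-P).
\end{equation}
At each point this has the form (\ref{ode}), with $k_1=1-\partial_2h$. If $Y(P)$ were not quadratic, Lemma 3 would make $\partial_2h$ a nonzero constant, and would also make $n_2\partial_2h-n_1$ and $h^2(n_1-n_2)$ constant. Applying $\partial_2$ to these two quantities gives $\partial_2n_1=0$ and then $\partial_2h=0$, a contradiction. So $Y(P)$ is quadratic and $\partial_2h=0$. It follows that $\partial_2q_2=\partial_2q_1=0$, and (\ref{eig}) gives $L_1=0$. Hence $\LL q=0$.

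\medskip
f) \emph{The case $S_{++}\neq0$, $S_{--}=0$.} Up to a reflection, this is the last one. Put $y=q_-$ and $L=(\LL q)_-=\ell y'+P'y$. By (\ref{con}), $y^2$ has finite rank, and by (\ref{cons}), $\partial_-s=0$. The lower sign in (\ref{master}) and the upper sign in (\ref{mixed}) give
\begin{align}
\bar v_--\partial_-\ln|y|&=L,\label{n1}\\
\partial_+y+\bar v_+y+S_{++}yy'+\ell\,Yy'/y&=\ell+YP'.\label{n2}
\end{align}

Suppose that $L\neq0$ on some box. Both $L/y$ and the left hand side of (\ref{n1}) are rational. So $y$ is rational, and it has finite rank by Lemma 1(i). Then (\ref{n2}) shows that $\ell y'/y$ has finite rank. On an integral curve of $\partial_-$ the function $\ell$ depends on $Y$ only, and it has no zeros because $\ell^2=\det(N-P)$. Lemma 1(iii) therefore applies to every product of a segment of that curve and an interval of $Y$. It gives $\partial_-\partial_Y\ln|y|=0$ on a dense set, and hence everywhere. By (\ref{n1}), $L$ depends on $\xx$ only, and Lemma 2 makes $s$ constant. Now $y'/y$ has finite rank on the whole box, so $y$ is separated. Step d) gives $L=0$, a contradiction.

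Thus $L=0$, which means that $y/\ell$ depends on $\xx$ only. By a boost of the reference diad, and a change of its sign if needed, we set $y=\ell$. Then (\ref{n1}) gives $\bar v_-=0$, and (\ref{n2}) becomes
\begin{equation}\label{n3}
\big[(\bar v_+-1)\,\ell+\partial_+s\big]\frac{dY}{dP}=2Y+S_{++}\,\ell .
\end{equation}
This is (\ref{ode}) with $k_1=1-\bar v_+$. If $Y(P)$ is quadratic, then $\bar v=0$, so $\partial_+$ and $\partial_-$ commute. Applying $\partial_-$ to (\ref{n3}) we get $\partial_-S_{++}=0$, and (\ref{cons}) gives $\partial_+s=0$. By (\ref{master}), $\LL q=0$, and we have type 5.

If $Y(P)$ is not quadratic, Lemma 3 shows that $\bar v_+=k\neq0$, $S_{++}=\epsilon$ and $s$ are constants. Equation (\ref{n3}) is then (\ref{tri}), and $k\neq1$ because $f$ is nonlinear. The reference diad obeys $de^+=0$ and $de^-=k\,e^+\wedge e^-$, so locally $e^+=dV/(kV)$ and $e^-=kV\,dU$. The function $W=(Y+\epsilon\ell)/(k\ell^2)$ satisfies $W'=\ell^{-2}$, by (\ref{tri}). Hence (\ref{dY}) reads
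\begin{equation}
dW=W\,\frac{dV}{V}+kV\,dU ,
\end{equation}
with general solution $W=kV(U-U_0)$. This is (\ref{fam4}). Conversely, (\ref{fam4}) satisfies (\ref{dY}) and (\ref{master}) with a conserved source, so it solves the motion equations. This completes the proof. $\square$

\subsection{Rigidity}

The theorem also controls sequences of solutions. Suppose that $q$ is not an isolated point of $\mathcal{E}$, and fix any point $\xx_0$. By uniqueness and continuous dependence along curves, $q(\xx_0)$ is a limit of values of other solutions. Let us integrate (\ref{eom}) along the rays of a small coordinate ball centered at $\xx_0$, with an initial value close to $q(\xx_0)$. The result and its spacetime derivatives are holomorphic in the initial value, on a fixed complex neighborhood. So the initial values for which (\ref{eom}) and (\ref{con}) hold throughout the ball form a real analytic set. A nonisolated point of such a set lies on a nonconstant analytic arc contained in it, by the curve selection lemma \cite{Loj}.

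Thus there is a continuous family near every point, and the list of types applies on a dense open set. All five types have constant curvature, and only types 2 and 3 can be curved. Only type 5 allows $N$ to have distinct eigenvalues. By continuity we obtain the following.

\medskip
\noindent\textbf{Corollary.} \emph{Let $f$ be as in the theorem. If $\mathcal{E}$ is not discrete, then $K$ is constant, and either $K=0$ or the source is a cosmological constant. If in addition $N$ has distinct eigenvalues at some point, as it has for a fluid with $\rho+p\neq0$, then $f$ is of the Born-Infeld form (\ref{root}).}

\subsection{Milne space and the regular Born-Infeld solutions}

Let $f$ be nonlinear and have a low energy limit, that is, $0\in J$ and $f(0)=0$. The function defined in (\ref{euler}) satisfies
\begin{equation}
E'=\frac{2\ell^2}{Y}\Big(\frac{Y^2P''}{\ell}\Big)' .
\end{equation}
If $E$ were constant, $Y^2P''$ would be a constant multiple of $s-P$. The terms of first order in $Y$ force this multiple to vanish, and $f$ would be linear. So type 3, which contains the pure powers $f=\TT^n$ with $s=K=0$, does not occur in these theories.

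In flat vacuum, (\ref{con}) reads $E(Y)=0$, so $Y$ is constant. Then (\ref{dY}) gives $Pq=0$. Since $P$ is monotonic and $P(0)=0$, this means that $Y=0$. Equation (\ref{eom}) reduces to $\nabla_\mu v_\nu=-v_\mu v_\nu$, which is (\ref{lin}) with $v^2=0$. The solutions are therefore exactly those of the low energy theory with $\TT=0$. By (\ref{acc}), \emph{the vacuum Milne square (\ref{square}) collapses to its two edges $\xi\zeta=0$}, however small the nonlinear correction is. The boostons $a_1x$ and $\pm\ln t$ survive, while $-a_1x$ does not.

Consider now a cosmology solved by the diad $\mathrm{diag}(1,a(t))$, with $\ddot a/a$ not constant on any interval. We take this diad as reference, so that $\bar v=H\,dt$, with $H=\dot a/a$. Any other local solution must have $\partial_xq=0$, because otherwise its translates in $x$ would form a continuous family. The components $10$ and $11$ of (\ref{eom}) are then
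\begin{equation}\label{frw}
(H-v_0)\,q_1=0,\qquad\kappa\rho=P+q_0\,(H-v_0).
\end{equation}
If $q_1\neq0$, they give $v_0=H$ and $P=\kappa\rho$, as for the diagonal diad. Since $P$ is monotonic, $v^2=H^2$ and $v_1=0$, a contradiction. Hence $q_1=0$. By (\ref{boost}), $v_1=-\dot\phi$ and $v_0=H-\partial_x\phi/a$, so the only possible boostons are
\begin{equation}
\phi=\phi_0x+\phi_1,\qquad v_0=H-\phi_0/a .
\end{equation}

The regular solutions of \cite{FP} belong to $f=\lambda\,(1-\sqrt{1-\TT/2\lambda})$, with $\lambda>0$ and $J=(-\infty,2\lambda)$. They have $\rho=\rho_0\,a^{-(1+\omega)}$, with $\rho_0>0$ and $\omega>-1$, and
\begin{equation}
H^2=\lambda\big[1-(1+2\kappa\rho/\lambda)^{-2}\big].
\end{equation}
Their curvature is analytic in $a>0$, and tends to $\lambda$ as $a\to0$ and to zero as $a\to\infty$. So the previous argument applies, and the second equation in (\ref{frw}) gives
\begin{equation}
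\Big(1+\frac{2\kappa\rho}{\lambda}\Big)^2\Big(1-\frac{v_0^2}{\lambda}\Big)=\Big(1+\frac{\phi_0v_0}{\lambda a}\Big)^2 .
\end{equation}
Both sides are analytic in $a>0$, so if they agree on an interval they agree everywhere. But $H$ is bounded, and for $\phi_0\neq0$ the left hand side becomes negative as $a\to0$. Hence $\phi_0=0$: \emph{the regular Born-Infeld cosmologies admit only constant boostons, even locally}. This includes the solution with $\omega=1$, which has Milne asymptotics.

\section{Concluding comments}

In the low energy theory, the metric and the source leave two constants free in the diad, besides the constant boost. Any nonlinear term removes this freedom on every spacetime of nonconstant curvature. The reason is visible in (\ref{con}). For $P''\equiv0$ it is a condition on the background alone, whereas otherwise it also restricts the torsion. Symmetries computed with the low energy action should therefore be used with care: the nonconstant boostons of the asymptotic Milne region do not come from exact symmetries of the regular BI solution.

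The square root (\ref{root}) was not an input of the classification. It appeared as the only nonlinear Lagrangian which allows a continuous family when the source has distinct eigenvalues. This recalls the exceptional wave propagation of Born-Infeld electrodynamics \cite{Boi}, although we have not established a relation between the two properties.

The scope of the results is as follows. The five types describe a family on a dense open set, and we have not studied how regions of different types can be joined. We have not counted the isolated diads of a general background, nor treated the values of $\TT$ at which (\ref{nondeg}) fails. Finally, the argument relies on the fact that in 2D the motion equations determine all the derivatives of the torsion. This is not so in 4D, where a different method will be needed.

\begin{thebibliography}{99}
\bibitem{FF07} R. Ferraro and F. Fiorini, Phys. Rev. D \textbf{75}, 084031 (2007).
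\bibitem{LSB} B. Li, T. P. Sotiriou and J. D. Barrow, Phys. Rev. D \textbf{83}, 064035 (2011), arXiv:1010.1041.
\bibitem{FF15} R. Ferraro and F. Fiorini, Phys. Rev. D \textbf{91}, 064019 (2015), arXiv:1412.3424.
\bibitem{CINO} P. Chen, K. Izumi, J. M. Nester and Y. C. Ong, Phys. Rev. D \textbf{91}, 064003 (2015), arXiv:1412.8383.
\bibitem{GG} A. Golovnev and M.-J. Guzm\'an, \emph{Non-trivial Minkowski backgrounds in $f(T)$ gravity}, arXiv:2012.00696.
\bibitem{FP} F. Fiorini and A. Paliathanasis, \emph{Role of the remnant symmetries in gravitational theories based on absolute parallelism: a 2D standpoint}, arXiv:2112.12381.
\bibitem{F23} F. Fiorini, \emph{Local symmetries in $f(T)$-like models: lessons from 2D}, arXiv:2302.04924.
\bibitem{BFF} C. G. B\"ohmer, R. Ferraro and F. Fiorini, \emph{Teleparallel Jackiw-Teitelboim gravity}, arXiv:2404.18679.
\bibitem{KKL} M. O. Katanaev, W. Kummer and H. Liebl, Phys. Rev. D \textbf{53}, 5609 (1996), arXiv:gr-qc/9511009.
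\bibitem{GKV} D. Grumiller, W. Kummer and D. V. Vassilevich, Phys. Rep. \textbf{369}, 327 (2002), arXiv:hep-th/0204253.
\bibitem{GN} J.-L. Gervais and A. Neveu, Nucl. Phys. B \textbf{199}, 59 (1982).
\bibitem{Ros} M. Rosenlicht, \emph{Toroidal algebraic groups}, Proc. Amer. Math. Soc. \textbf{12}, 984 (1961).
\bibitem{KKV} F. Knop, H. Kraft and T. Vust, \emph{The Picard group of a $G$-variety}, in \emph{Algebraic Transformation Groups and Invariant Theory}, DMV Seminar \textbf{13} (Birkh\"auser, 1989), Sec. 1.
\bibitem{Loj} S. {\L}ojasiewicz, \emph{Ensembles semi-analytiques} (IH\'ES, 1965).
\bibitem{Boi} G. Boillat, J. Math. Phys. \textbf{11}, 941 (1970).
\end{thebibliography}

\end{document}
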